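\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}

\title{Euclidean volumes of knots, links and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrosimov, Kolpakov and Mednykh proved that a Euclidean limit of hyperbolic cone structures on a knot has algebraic normalised volume. We extend this to arbitrary links and graphs, with arbitrary cone angles, and to spherical structures. The volume and the singular lengths of a Euclidean limit satisfy a polynomial relation that depends only on the topological type. If the cone angles converge from one side, the volume is algebraic over the lengths and the cosines of the angles, and over the lengths alone when these are linearly independent over $\QQ$. Examples show that none of these hypotheses can be omitted. In particular, infinitely many hyperbolic knots in $\mathbb{S}^3$, among them $8_{18}$, carry Euclidean cone structures with cone angle less than $4\pi/3$ and transcendental normalised volume.
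\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic cone--manifold may shrink to a point as its cone angles grow, and after rescaling it then often converges to a Euclidean one. This transition is an important step in the geometrisation of $3$--orbifolds \cite{BLP, CHK}. The opposite passage was studied for knots by Porti \cite{Porti-1998}, under a cohomological condition. Porti and Weiss \cite{Porti-Weiss} then proved rigidity and regeneration for all closed orientable Euclidean cone--manifolds that have cone angles at most $\pi$ and are not almost products.

Let $\C$ be a closed Euclidean cone $3$--manifold of volume $V$ whose singular set has total length $\ell$. Its \textit{normalised volume} is the similarity invariant
$$\vol \C = \frac{V}{\ell^3}.$$
Abrosimov, Kolpakov and Mednykh \cite{AKM} proved that $\vol\C$ is an algebraic number if the singular set is a knot and $\C$ is a degeneration of hyperbolic structures. Their proof uses the $A$--polynomial together with the asymptotics of \cite{Porti-1998}. We know of no stronger result in this direction.

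Two questions arise. The first is what takes the place of this theorem when the singular set is a link or a graph. Euclidean structures then come in continuous families \cite{Porti-Weiss}, so one should look for an algebraic dependence of the volume on the singular lengths. The second is whether the degeneration is needed at all: does every Euclidean cone structure on a hyperbolic knot have algebraic normalised volume?

Theorem~\ref{thm:main} answers the first question. Divide the singular graph into $n$ parts with cone angles $\alpha_1,\dots,\alpha_n$ and lengths $\ell_1,\dots,\ell_n$. For every degeneration of hyperbolic or spherical structures, the numbers $V,\ell_1,\dots,\ell_n$ satisfy \textit{a polynomial relation that depends only on the topological type}. If the angles approach their limits from one side, then $V$ is \textit{algebraic over the lengths and the cosines of the angles}. If in addition the lengths are linearly independent over $\QQ$, then $V$ is \textit{algebraic over the lengths alone}. The case $n=1$ contains the algebraicity theorem of \cite{AKM} and extends it to all links and graphs with equal cone angles.

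Theorem~\ref{thm:turk} answers the second question in the negative. We construct explicit flexible Euclidean structures on the Turk's head knots $8_{18}$, $10_{123},\dots$ in $\mathbb{S}^3$, with cone angles between $\pi$ and $4\pi/3$. The cone angle and the singular length stay constant during the flex, while the volume changes. The examples of Section~\ref{section:examples} show that the two other hypotheses of Theorem~\ref{thm:main} cannot be omitted either.

In the proof of Theorem~\ref{thm:main}, the $A$--polynomial is replaced by the gluing equations of one fixed triangulation, with the curvature among the unknowns. The Schl\"afli formula makes the geometric data of their solutions isotropic for a symplectic form, in the spirit of Neumann and Zagier \cite{NZ}, and we study what this implies as the curvature tends to zero. No rigidity or regeneration theorem is used, which is why no bound on the cone angles is needed.

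As observed in \cite{AKM}, results of this kind resemble Sabitov's theorem \cite{Sabitov} that the volume of a Euclidean polyhedron with triangular faces is algebraic over its edge lengths. A difference is that the singular edges form only a small part of a triangulation, and the lengths of the other edges are not given. The use of linearly independent lengths to control the angles comes from the theory of flexible polyhedra: see Gaifullin and Ignashchenko \cite{GI}, and Alexandrov \cite{Alexandrov}.

\section{Euclidean volumes and algebraic dependence}

Let $\M$ be a closed connected oriented PL $3$--manifold, and let $\Sigma\subset\M$ be a finite PL graph without isolated vertices, some of whose components may be circles. The edges and circles of $\Sigma$ are divided into non--empty classes $\Sigma_1,\dots,\Sigma_n$, and we regard this division as part of the pair $(\M,\Sigma)$.

A \textit{cone structure of curvature $\kappa$} on $(\M,\Sigma)$ is a metric in which some triangulation of the pair consists of geodesic tetrahedra of curvature $\kappa$, cf.\ \cite{CHK}. We require that the metric be non--singular outside $\Sigma$ and that, away from the vertices of $\Sigma$, the set $\Sigma_i$ be locally the axis of a cone of angle $\alpha_i$. All values $\alpha_i>0$ are allowed. We write $\ell_i$ for the total length of $\Sigma_i$, and put $\ell=\ell_1+\dots+\ell_n$.

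A Euclidean cone structure $\C$ is a \textit{degeneration} if it is a geometric limit of rescaled hyperbolic or spherical ones. This means that there are cone structures $\C^j$ on $(\M,\Sigma)$ of non--zero curvatures $\kappa_j\to0$, and homeomorphisms $f_j\colon\C\to\C^j$ whose bi--Lipschitz constants tend to $1$ and which preserve the orientation, the vertices of $\Sigma$ and each $\Sigma_i$. The volumes and lengths of $\C^j$ then converge to those of $\C$. So do the cone angles $\alpha_i^j$, because $\alpha_i^j/2\pi$ is the volume density along $\Sigma_i$.

The degeneration is \textit{one--sided} if the ratios $(\alpha^j_i-\alpha_i)/\kappa_j$ are bounded from below. This holds for hyperbolic structures with $\alpha_i^j\le\alpha_i$, as in \cite{AKM}, and for spherical structures with $\alpha_i^j\geq\alpha_i$. It also holds if the angles are differentiable functions of the curvature at $\kappa=0$.

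\begin{theorem}\label{thm:main}
For every pair $(\M,\Sigma)$ there are a non--zero polynomial $F$ with integer coefficients and an integer $d$ with the following properties. Let $\C$ be a Euclidean cone structure on $(\M,\Sigma)$, of volume $V$, which is a degeneration.
\begin{enumerate}
\item[(a)] We have $F(V,\ell_1,\dots,\ell_n)=0$. The field generated over $\QQ$ by $\vol\C$ and all the numbers $\ell_i/\ell$ and $\cos\alpha_i$ has transcendence degree at most $n-1$. If $n=1$, then $\vol\C$ lies in a finite set of algebraic numbers that depends only on $(\M,\Sigma)$.
\item[(b)] If the degeneration is one--sided, then $V$ is algebraic of degree at most $d$ over $\QQ(\ell_1,\dots,\ell_n,\cos\alpha_1,\dots,\cos\alpha_n)$.
\item[(c)] If the degeneration is one--sided and $\ell_1,\dots,\ell_n$ are linearly independent over $\QQ$, then $V$ is algebraic of degree at most $d$ over $\QQ(\ell_1,\dots,\ell_n)$.
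\end{enumerate}
In \textup{(b)} and \textup{(c)}, the values of the listed generators of the field leave at most $d$ possibilities for $V$.
\end{theorem}

The bound $n-1$ is attained, for instance, by the double of a generic Euclidean tetrahedron.

We shall use standard properties of semialgebraic sets \cite{BCR} and of subanalytic sets \cite{DM}. Call a set \textit{$\QQ$--semialgebraic} if it is a finite Boolean combination of sets given by polynomial inequalities with integer coefficients. By the Tarski--Seidenberg theorem, closures and projections of such sets are again of this kind. Two facts follow directly from the definition.
\begin{enumerate}
\item[(S1)] If a $\QQ$--semialgebraic set has empty interior, then the product of its non--zero defining polynomials vanishes on it. Applying this to coordinate projections, we see that a point of an $r$--dimensional $\QQ$--semialgebraic set generates a field of transcendence degree at most $r$.
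\item[(S2)] If a $\QQ$--semialgebraic subset of $\RR^k\times\RR$ has a finite fibre over $p\in\RR^k$, then each point of this fibre is a root of a defining polynomial that does not vanish identically on $\{p\}\times\RR$. Hence the number of these points, and their degrees over $\QQ(p)$, are bounded independently of $p$.
\end{enumerate}

\subsection{Gluing equations with variable curvature}

Fix a simplicial triangulation $T$ of $\M$ in which $\Sigma$ is a full subcomplex and the vertices of $\Sigma$ are vertices of $T$. In curvature $\kappa$ we encode the length $l_e$ of an edge $e$ of $T$ by the variable
$$x_e=\frac{2}{\kappa}\bigl(1-\cos(\sqrt\kappa\, l_e)\bigr),$$
which equals $l_e^2$ for $\kappa=0$. For a tetrahedron $\sigma$ of $T$ with vertices labelled $0,1,2,3$, put
$$G_{ab}=\frac{x_{0a}+x_{0b}-x_{ab}}{2}-\frac{\kappa\, x_{0a}x_{0b}}{4},\qquad 1\le a,b\le3,$$
where $x_{aa}=0$. Let $U$ be the open $\QQ$--semialgebraic set of all $(x,\kappa)$ such that $x_e>0$ and $|\kappa|x_e<1$ for every $e$, and $G$ is positive definite for every labelled tetrahedron.

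For $(x,\kappa)\in U$, take vectors $y_1,y_2,y_3\in\RR^3$ with Gram matrix $G$. In the model $y_0^2+\kappa|y|^2=1$, $y_0>0$, of curvature $\kappa$, the points $(1,0)$ and $(1-\kappa x_{0a}/2,\,y_a)$ span a tetrahedron with edge lengths $l_e$. Its dihedral angles at the edges through the vertex $0$ are those of the cone spanned by the $y_a$. In the chart $z=y/y_0$ it is an affine simplex, and the volume form is $(1+\kappa|z|^2)^{-2}\dd z$. Hence its edge lengths $l_e$, its dihedral angles $\theta_{\sigma,e}$ and its volume $v_\sigma$ are analytic functions on $U$. The functions $\exp(\ii\theta_{\sigma,e})$ have $\QQ$--semialgebraic graphs, and so do the restrictions of $l_e$ and $v_\sigma$ to $\kappa=0$.

For $\kappa\neq0$, rescale the tetrahedron by $|\kappa|^{1/2}$. The Schl\"afli formula \cite{Milnor} gives
$$2\,\mathrm{sgn}(\kappa)\,\dd\bigl(|\kappa|^{3/2}v_\sigma\bigr)=\sum_{e\subset\sigma}|\kappa|^{1/2}\,l_e\,\dd\theta_{\sigma,e}.$$
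Thus $2\kappa\,\dd v_\sigma+3v_\sigma\,\dd\kappa=\sum_{e} l_e\,\dd\theta_{\sigma,e}$, and by continuity this holds on the whole of $U$.

Choose a sign $\varepsilon_\sigma=\pm1$ for each tetrahedron, and define functions on $U$ by
$$V=\sum_\sigma\varepsilon_\sigma v_\sigma,\qquad \theta_e=\sum_{\sigma\supset e}\varepsilon_\sigma\theta_{\sigma,e},\qquad \ell_i=\sum_{e\subset\Sigma_i}l_e>0.$$
Let $\theta_i$ be the function $\theta_e$ of one chosen edge $e\subset\Sigma_i$. Let $X\subset U$ be the $\QQ$--semialgebraic set given by
\begin{equation}\label{gluing}
\exp(\ii\theta_e)=1\ \text{ for } e\not\subset\Sigma,\qquad \exp(\ii\theta_e)=\exp(\ii\theta_i)\ \text{ for } e\subset\Sigma_i.
\end{equation}
Adding up the Schl\"afli formulas, we find that on every submanifold contained in $X$
\begin{equation}\label{Schlaefli}
2\kappa\,\dd V+3V\,\dd\kappa=\sum_{i=1}^n\ell_i\,\dd\theta_i.
\end{equation}

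The signs allow the single triangulation $T$ to serve for all cone structures at once.

\begin{lemma}\label{lem:straight}
Let $\C$ be a degeneration of the structures $\C^j$. For some choice of signs, and after passing to a subsequence, there are points $(x^j,\kappa_j)\in X$ converging to a point $(x^*,0)\in X$ such that
$$\theta_i(x^j,\kappa_j)\equiv\alpha_i^j,\qquad \theta_i(x^*,0)\equiv\alpha_i \pmod{2\pi},$$
and such that $V(x^*,0)$ and $\ell_i(x^*,0)$ are the volume and the lengths of $\C$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is full, a tetrahedron $\sigma$ of $T$ meets it in at most a vertex or an edge. So $\sigma\setminus\Sigma$ is convex, and the developing map of $\C$ has a branch on it. This branch extends to a PL map $D_\sigma\colon\sigma\to\RR^3$, which takes an edge lying in $\Sigma$ isometrically onto a straight segment. The vertices of $T$ outside $\Sigma$ can be moved independently by a small PL isotopy supported away from $\Sigma$. We may therefore assume that, for every $\sigma$, the images of its four vertices span a non--degenerate tetrahedron. Let $\varepsilon_\sigma$ be the sign of its orientation.

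In the same way, $f_j$ followed by the developing map of $\C^j$ gives uniformly Lipschitz maps $D^j_\sigma$ from $\sigma$ to the model space of curvature $\kappa_j$. We view them in the chart $z$, normalised so that a base point of $\sigma$ goes to $z=0$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. In the interior of $\sigma$ the limit is an orientation--preserving local isometry for the metric of $\C$, so we may take it to be $D_\sigma$. For large $j$ the images of the vertices under $D^j_\sigma$ then span a non--degenerate geodesic tetrahedron of orientation $\varepsilon_\sigma$, which we call the straightened tetrahedron.

On a face common to two tetrahedra, the two maps $D^j$ differ by an orientation--preserving isometry. Hence the length of a straightened edge does not depend on the tetrahedron that contains it. This defines $(x^j,\kappa_j)\in U$. The maps $D_\sigma$ likewise define $(x^*,0)\in U$, and $x^j\to x^*$.

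Now continue the developing map once around an edge $e$. The straightened tetrahedra are laid out face to face around the straightened edge, each turning through $\varepsilon_\sigma\theta_{\sigma,e}$. The last face is the image of the first under the holonomy of a meridian of $e$. This holonomy is trivial if $e\not\subset\Sigma$, and is the rotation through $\alpha_i^j$ about the straightened edge if $e\subset\Sigma_i$. The same holds for $\C$. This proves \eqref{gluing} and the congruences.

The edges in $\Sigma$ keep their lengths under straightening, so only the volume remains. Let $D_{\sigma,t}$ be the linear homotopy from $D_\sigma$ to the affine map with the same values at the vertices. By Stokes' theorem, the $t$--derivative of $\sum_\sigma\int_\sigma D_{\sigma,t}^*(\dd z)$ is a sum of fluxes through faces. These cancel in pairs, since on a common face the two homotopies differ by an orientation--preserving isometry independent of $t$. So the sum is constant. It equals the volume of $\C$ at $t=0$ and $V(x^*,0)$ at $t=1$.
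\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

There are finitely many choices of signs. We treat them one at a time, and the sets $Z$ and $Z^+$ below are understood to be unions over all choices.

\medskip\noindent\textit{Part} (a). Let $X_0$ be the set of points of $U\cap\{\kappa=0\}$ that lie in the closure of $X\cap\{\kappa\ne0\}$. Let $Z\subset\RR^{2n+1}$ be the image of $X_0$ under the functions $V$, $\ell_i$ and $\cos\theta_i$. This set is $\QQ$--semialgebraic, and by Lemma~\ref{lem:straight} it contains the data of every degeneration. We claim that $\dim Z\le n$.

Consider the analytic map
$$\Phi=(\kappa,V,\ell_1,\dots,\ell_n,\theta_1,\dots,\theta_n)\colon U\to\RR^{2n+2}.$$
Let $B\subset U$ be a closed ball, and divide $B\cap X\cap\{\kappa\ne0\}$ into finitely many semialgebraic analytic manifolds. On each of them the exterior derivative of \eqref{Schlaefli} reads
$$\dd V\wedge\dd\kappa-\sum_i\dd\ell_i\wedge\dd\theta_i=0.$$
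The left--hand side is the pull--back of a symplectic form on $\RR^{2n+2}$, so $\Phi$ has rank at most $n+1$ on each of these manifolds. Therefore the bounded subanalytic set $Y=\Phi(B\cap X\cap\{\kappa\ne0\})$ has dimension at most $n+1$, and its frontier $\overline Y\setminus Y$ has dimension at most $n$ \cite[\S4]{DM}. Since $\kappa\neq0$ on $Y$, this frontier contains $\Phi(X_0\cap\operatorname{int}B)$. The interiors of countably many balls $B$ cover $U$, and the claim follows.

Applying (S1) to the projection of $Z$ to the coordinates $V,\ell_1,\dots,\ell_n$, we obtain $F$. The rescaling $(x,\kappa)\mapsto(t^2x,t^{-2}\kappa)$, $t>0$, preserves $X$ and the angles, and multiplies $\ell_i$ by $t$ and $V$ by $t^3$. Hence the slice
$$Z_1=Z\cap\{\ell_1+\dots+\ell_n=1\}$$
has dimension at most $n-1$ and contains the point with coordinates $\vol\C$, $\ell_i/\ell$ and $\cos\alpha_i$. By (S1), this proves the rest of (a).

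\medskip\noindent\textit{Part} (b). Given complex numbers $m=(m_1,\dots,m_n)$ of modulus $1$, let $W_m$ be the set of $(x,\kappa,c)\in X\times\RR^n$ such that $\kappa\ne0$ and, for all $i$,
$$|\kappa c_i|<1,\qquad \exp(\ii\theta_i)=m_i\Bigl(\sqrt{1-\kappa^2c_i^2}+\ii\kappa c_i\Bigr).$$
Let $W^0_m$ be the set of points with $\kappa=0$ in the closure of $W_m$ in $U\times\RR^n$. Let $Z^+$ be the set of all triples $(m,(\ell_i),V)$, where $\ell_i$ and $V$ are evaluated at a point of $W^0_m$. The set $Z^+$ is $\QQ$--semialgebraic.

We first show that $Z^+$ contains the data of every one--sided degeneration, with $m_i=\exp(\ii\alpha_i)$. Take the points of Lemma~\ref{lem:straight} and put $\delta_i=\theta_i-\theta_i(x^*,0)$. For large $j$ we have $\delta_i(x^j,\kappa_j)=\alpha_i^j-\alpha_i$. So, for some constant $A$, the point $(x^*,0)$ lies in the closure of the semialgebraic set
$$X\cap\{\kappa\ne0,\ \ \kappa^{-1}\sin\delta_i\ge-A\text{ for all }i\}.$$
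By the curve selection lemma there is an analytic arc, with parameter $u\ge 0$, that starts at $(x^*,0)$ and lies in this set for $u>0$. On it $\kappa=bu^r+O(u^{r+1})$ with $b\ne0$.

Suppose that the least order of vanishing $q$ of the functions $\delta_i$ on this arc is smaller than $r$, and write $\delta_i=a_iu^q+O(u^{q+1})$. The inequalities above force $ba_i\ge0$ for all $i$. On the other hand, the left--hand side of \eqref{Schlaefli} is $O(u^{r-1})\,\dd u$, and comparing the coefficients of $u^{q-1}$ gives $\sum_i\ell_i(x^*,0)\,a_i=0$. This is impossible, because the lengths are positive and some $a_i$ is non--zero. Thus each $\kappa^{-1}\sin\delta_i$ has a finite limit $c_i$ along the arc, and $(x^*,0,c)\in W_m^0$.

Next we fix $m$ and positive numbers $\lambda_1,\dots,\lambda_n$, and show that $V$ takes finitely many values on the semialgebraic set
$$R=W_m^0\cap\{\ell_i=\lambda_i\text{ for all }i\}.$$
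On the open subset of $U\times\RR^n$ where all $|\kappa c_i|<1$, put
$$\tilde\ell_i=\frac{\ell_i}{\sqrt{1-\kappa^2c_i^2}},\qquad h=3V-\sum_i\tilde\ell_ic_i,\qquad\beta=2\,\dd V-\sum_i\tilde\ell_i\,\dd c_i.$$
On submanifolds of $W_m$ we have $\dd\theta_i=\dd\arcsin(\kappa c_i)$, so that \eqref{Schlaefli} becomes
\begin{equation}\label{blowup}
\kappa\,\beta+h\,\dd\kappa=0.
\end{equation}
Every point of $R$ is the initial point of an analytic arc $\gamma$ running into $W_m$. Along it $h=-\beta(\dot\gamma)\,\kappa/\dot\kappa$, which tends to $0$. Hence $h=0$ on $R$.

To deal with $\beta$ we use the existence of Thom stratifications for real--valued semialgebraic functions \cite{Hironaka, Loi}. For the function $\kappa$ it provides a partition of the ambient space into finitely many connected $C^1$ manifolds, called strata, with the following properties. The sets $W_m$ and $R$ are unions of strata, and $\kappa$ has constant rank on each stratum. If points $y_j$ of a stratum $S'$ converge to a point $y$ of a stratum $S$, and the spaces $\ker\dd_{y_j}(\kappa|_{S'})$ converge, then their limit contains $\ker\dd_y(\kappa|_S)$.

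Let $S\subset R$ be a stratum and $y\in S$. Then $y$ is a limit of points of some stratum $S'\subset W_m$. By \eqref{blowup} the form $\beta$ vanishes on $\ker\dd(\kappa|_{S'})$. Since $\kappa=0$ on $S$, it follows that $\beta$ vanishes on $T_yS$. Thus on $S$ we have both
$$3V=\sum_i\lambda_ic_i\qquad\text{and}\qquad2\,\dd V=\sum_i\lambda_i\,\dd c_i.$$
Therefore $3\,\dd V=2\,\dd V$, and $V$ is constant on $S$. So $V$ takes finitely many values on $R$. The numbers $\operatorname{Re}m_i=\cos\alpha_i$ determine $m$ up to finitely many choices, and (b) now follows from (S2).

\medskip\noindent\textit{Part} (c). Let $\lambda_1,\dots,\lambda_n$ be linearly independent over $\QQ$. We claim that the functions $m_i=\exp(\ii\theta_i)$ take finitely many values on
$$X\cap\{\kappa=0,\ \ \ell_i=\lambda_i\text{ for all }i\}.$$
Otherwise this set contains a semialgebraic analytic arc on which some $m_i$ is not constant. The $m_i$ are algebraic functions of the parameter of the arc, so they are meromorphic functions on a common compact Riemann surface. By \eqref{Schlaefli} they satisfy $\sum_i\lambda_i\,\dd m_i/m_i=0$. Taking residues, we get $\sum_i\lambda_i\operatorname{ord}_Pm_i=0$ at every point $P$ of the surface. By linear independence all these orders vanish. So every $m_i$ is constant, which is a contradiction.

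Together with the proof of (b), the claim shows that only finitely many values of $V$ occur in $Z^+$ with the lengths $\lambda_1,\dots,\lambda_n$. One more application of (S2) proves (c). The uniform bound $d$ is also provided by (S2). \qed

\section{Computing a polynomial for the normalised volume}

Let $n=1$, so that $\Sigma$ is a knot, link or graph with a single cone angle. Examples not covered by \cite{AKM} are the hyperbolic two--bridge links with equal angles on their two components \cite{Porti-two-bridge}. The proof of Theorem~\ref{thm:main}(a) gives the following algorithm, whose input is a triangulation of $(\M,\Sigma)$.

\begin{enumerate}
\item[1.] Pass to the barycentric subdivision $T$, in which $\Sigma$ is full.
\item[2.] For each choice of signs, write down the equations \eqref{gluing}, introducing variables for the cosines and sines of the dihedral angles.
\item[3.] Compute $X_0$, and then the finite set $Z_1$, by quantifier elimination.
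\item[4.] Output the product of the minimal polynomials of the $V$--coordinates of the points of $Z_1$.
\end{enumerate}

The output vanishes at the normalised volume of every degeneration on $(\M,\Sigma)$, and may have other roots as well. We make no claim of efficiency: for knots, the method of \cite{AKM} remains the practical one.

\section{Turk's head knot case}

Let $\K_N\subset\mathbb{S}^3$ be the closure of the $3$--braid $(\sigma_1\sigma_2^{-1})^N$. It is a knot if $N$ is not divisible by $3$, and it is hyperbolic for $N\geq2$ by Menasco's theorem on alternating links \cite{Menasco}.

\begin{theorem}\label{thm:turk}
Let $N\ge4$ be an integer not divisible by $3$, and put $s=2\cos(\pi/N)-1\in(0,1)$. For all sufficiently small $w\in\mathbb{C}$, there is a Euclidean cone structure $\C_w$ on $(\mathbb{S}^3,\K_N)$ with cone angle $\alpha=2\arccos(-s/2)\in(\pi,4\pi/3)$, with singular length independent of $w$, and with
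\begin{equation}\label{turk-volume}
\vol\C_w=\frac{1}{12N^2(4-s^2)^{3/2}}\left(4-s-s^2-\frac{6(2+s)(1-s)}{1+s}\,|w|^2\right).
\end{equation}
In particular, $\vol\C_w$ is transcendental for all but countably many values of $|w|$, and $\C_w$ is not a degeneration for all but finitely many values of $|w|$.
\end{theorem}

The cone angle satisfies $\cos(\alpha/2)+\cos(\pi/N)=1/2$. This is the known equation of the Euclidean structures on the link $6^2_2$, recalled in \cite{AKM}, and such structures lift to $\K_N$ by a cyclic branched covering. So what is new here is the deformation with $w\ne0$. Our model generalises Thurston's folded cube for the Borromean rings $\K_3$ \cite[Chapter 13]{Thurston}; see also \cite{HLM} for a related polyhedron for the figure--eight knot $\K_2$.

\begin{proof}
The last sentence follows from \eqref{turk-volume} and Theorem~\ref{thm:main}(a). We shall glue $\C_w$ from two polyhedra.

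\medskip\noindent\textit{The vertices.} Write $\RR^3=\mathbb{C}\times\RR$, with the second factor vertical. Put
$$\omega=\exp(\ii\pi/N),\qquad\eta=\tfrac12\sqrt{(2+s)(1-s)},\qquad g(z,h)=(\omega z,-h),$$
and let $b_k=g^k(1,\eta)$ for $k\in\ZZ/2N$. Since $\omega+\overline\omega=1+s$, we have
\begin{gather}
b_{k-2}+b_{k+1}=s(b_{k-1}+b_k),\label{b-rec}\\
|b_k|^2=\tfrac14(2-s)(3+s),\qquad b_k\cdot b_{k+1}=b_k\cdot b_{k+2}=\tfrac14s(3+s).\label{b-gram}
\end{gather}
Three consecutive vectors $b_k$ span a parallelepiped of volume
$$\Delta=(3+s)\,\eta\sin(\pi/N)=\tfrac14(1-s)(2+s)^{1/2}(3+s)^{3/2}.$$
Let $S_k$ be the reflection in the plane spanned by $b_{k-1}$ and $b_k$. By \eqref{b-rec} and \eqref{b-gram} it exchanges $b_{k-2}$ and $b_{k+1}$. Evaluating on $b_{k-2},b_{k-1},b_k$, we get $S_{k+2}S_{k+1}S_k=g^3$.

For $a\in\RR$ and $w\in\mathbb{C}$ put $x_k=a+2\operatorname{Re}\bigl(w(-\omega)^k\bigr)$. These numbers satisfy
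\begin{equation}\label{x-rec}
x_{k+2}+sx_{k+1}=x_{k-1}+sx_k.
\end{equation}
Define points $p_k,q_k,u_k\in\RR^3$, depending linearly on $(a,w)$, by $\sum p_k=\sum u_k=0$ and
\begin{equation}\label{vertices}
\begin{aligned}
q_k-p_{k-1}&=(2x_{k-1}+sx_k)\,b_k,\\
q_k-p_k&=x_{k+1}b_{k-1}+x_kb_{k+1},\\
u_k-u_{k-1}&=(x_{k-1}+sx_k)\,b_k-x_kb_{k+1}.
\end{aligned}
\end{equation}
These equations are consistent, because each right--hand side sums to zero over $k$. Indeed, its coordinates are combinations of the sequences $\zeta^k$ with $\zeta\in\{-1,\omega^{\pm1},-\omega^{\pm2}\}$. From \eqref{b-rec}, \eqref{x-rec} and \eqref{vertices} we obtain
\begin{equation}\label{vertices2}
\begin{aligned}
q_k-q_{k-1}&=(x_{k-1}+sx_k)\,b_k-x_kb_{k-2},\\
p_{k+1}-p_{k-1}&=x_kb_{k+1}+x_{k-1}b_k,\\
u_k-u_{k-2}&=x_{k+1}b_{k-1}+x_kb_{k-2}.
\end{aligned}
\end{equation}

Let $o_k$ be the barycentre of the $N$ points $p_k,p_{k+2},\dots$, and let $o_k'$ be that of $u_k,u_{k+2},\dots$. By \eqref{vertices} and \eqref{vertices2}, in each row of the following table there is an isometry, with the stated linear part, that takes the first ordered triangle to the second.
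$$
\begin{array}{lll}
A_k=(p_{k-1},q_k,q_{k-1})\quad & A'_k=(p_{k-1},q_k,p_{k+1})\quad & S_{k+1}S_k\\[2pt]
B_k=(p_k,q_{k-1},q_k) & B'_k=(u_{k-2},u_{k-1},u_k) & S_k\\[2pt]
E_k=(p_k,p_{k+2},o_k) & E'_k=(u_{k-2},u_k,o'_k) & g^{-3}
\end{array}
$$
The triangles $A_k,A'_k,B_k,E_k$ form one closed triangulated surface, and the triangles $B'_k,E'_k$ form another.

\medskip\noindent\textit{The polyhedra.} We show that for $(a,w)$ near $(1,0)$ these surfaces bound polyhedra $P$ and $Q$, star--shaped about the origin. Take first $(a,w)=(1,0)$. Then $g$ raises the index of every vertex by one. In the basis $b_{-1},b_0,b_1$ we have
$$g(y_1,y_2,y_3)=(-y_3,\ y_1+sy_3,\ y_2+sy_3).$$
The height of a point is $\eta(y_2-y_1-y_3)$, and the vertical axis is spanned by $(1,-1-s,1)$. With $t=\frac{s}{2(1-s)}$, the solution of \eqref{vertices} is
\begin{equation}\label{table}
\begin{aligned}
p_{-1}&=(1+t,\,-1-\tfrac s2,\,-t), & q_0&=(1+t,\,1+\tfrac s2,\,-t),\\
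p_0&=(t,\,1+\tfrac s2,\,-1-t), & u_{-2}&=(t-1-s,\,-\tfrac s2,\,-t),\\
p_1&=(1+t,\,-\tfrac s2,\,1-t), & u_{-1}&=(t,\,-1-\tfrac s2,\,-t),\\
q_{-1}&=(1+s+t,\,\tfrac s2,\,-1-t),\quad & u_0&=(t,\,\tfrac s2,\,-1-t).
\end{aligned}
\end{equation}
The points $o_0$ and $o_0'$ lie on the axis, at heights $(2+s/2)\eta$ and $(1+s/2)\eta$. The second surface bounds the convex antiprism $Q$ with vertices $g^ku_0$.

Write $[\cdot,\cdot,\cdot]$ for the determinant in this basis. Then
\begin{equation}\label{dets}
\begin{gathered}
{[p_{-1},q_0,p_1]}=(2+s)(1+t),\qquad [q_0,p_{-1},q_{-1}]=\tfrac12(2+s)^2,\\
[q_0,q_{-1},p_0]=\frac1{1-s}+\frac{(1+s)(2+s)}2,\qquad [p_{-1},p_1,o_1]=\frac{(4+s)(1+s)}{2(3+s)(1-s)},\\
[u_0,u_{-1},u_{-2}]=\frac{2+s}{2(1-s)},
\end{gathered}
\end{equation}
and all five numbers are positive. The first four triples are coherently oriented faces of the first surface, one from each family. The shift of indices reverses the orientation of this surface, and $g$ reverses that of space. Hence the radial projection of the surface to the unit sphere has the same orientation on all faces, and so it is a branched covering.

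The function $y_1-y_3$ vanishes on the axis and is positive at $p_{-1},p_0,p_1,q_{-1},q_0$. So the faces $A_k,A'_k,B_k$ miss the axis, and the upper half--axis meets only the horizontal regular $N$--gon $p_0p_2\cdots$. The covering thus has degree one, and the surface bounds a star--shaped polyhedron $P$. The signs of the determinants and the degree persist for $(a,w)$ near $(1,0)$, both for $P$ and for $Q$.

\medskip\noindent\textit{The knot.} Glue $P$ and $Q$ according to the table of triangles. To identify the result, place $Q$ in $\mathbb{S}^3$. The $1$--skeleton of the antiprism is the union of the $2N$ paths $u_{k-3}u_{k-1}u_k$, which have no edges in common. Push each path slightly out of $Q$, keeping its ends fixed. It sweeps out a disc and becomes an arc from $u_{k-3}$ to $u_k$.

Cut the ball $\overline{\mathbb{S}^3\setminus Q}$ along these discs. The vertex $u_k$ splits into two: a vertex $q_k$ on the side of the faces $B'_k,B'_{k+1}$, and a vertex $p_{k+2}$ on the other side. The $k$th disc gives two triangles $A_k$ and $A_k'$. The resulting ball has exactly the boundary pattern and the face identifications of $P$. So the glued space is $\mathbb{S}^3$, and the edges $p_{k-1}q_k$ become the pushed--out arcs. Each arc passes over one crossing between two undercrossings. Their union therefore has an alternating diagram whose shadow is the $1$--skeleton of the antiprism. Up to mirror image, this is the standard diagram of $\K_N$.

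\medskip\noindent\textit{The angles.} Near the face being glued, each gluing isometry takes the inner side of one face to the outer side of its partner. For $A_k$ this holds because the isometry is a rotation about the common edge. For $E_k$ it holds because $g^{-3}$ reverses the vertical direction. For $B_k$ it follows from the signs of the third and fifth determinants in \eqref{dets}.

Each cap, formed by the triangles $E_k$ of one parity, is glued by a single isometry. So the metric is non--singular in its interior. The remaining edges outside the knot fall into the cycles
$$\{q_{k-1}q_k,\ p_{k+1}q_k,\ u_{k-1}u_k\}\qquad\text{and}\qquad\{p_kq_k,\ p_kp_{k+2},\ u_{k-2}u_k\}.$$
Their holonomies have linear parts $S_k\cdot S_{k+1}\cdot S_{k+1}S_k=1$ and $S_k\cdot g^{-3}\cdot S_{k+2}S_{k+1}=1$. Hence the angle sum of each cycle is a multiple of $2\pi$, and by continuity it suffices to find it for $w=0$.

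The points \eqref{table} and their images under the powers of $g$ are defined for every real $s\in[0,1)$, if we determine $\omega$ by $\omega+\overline\omega=1+s$ and let $k$ run over $\ZZ$. Here $o_k,o'_k$ are taken to be the projections of $p_k,u_k$ to the axis. The determinants \eqref{dets} stay positive, so the angle sums vary continuously with $s$ and remain multiples of $2\pi$. At $s=0$ the polyhedron $P$ is a cuboctahedron and $Q$ is an octahedron. Each sum then has three terms, all less than $\pi$, and so it equals $2\pi$.

The faces $A_k$ and $A_k'$ meet along an edge parallel to $b_k$, and lie in the half--planes pointing from it in the directions $b_{k-2}$ and $b_{k+1}$. So their dihedral angle $\alpha$ is independent of $k$ and $w$, and \eqref{b-rec} and \eqref{b-gram} give $\cos\alpha=s^2/2-1$. In \eqref{table} the face $A_0'$ lies in the plane $y_1=1+t$, which separates $q_{-1}$ from the origin. Thus $\alpha>\pi$ and $\cos(\alpha/2)=-s/2$.

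The link of a vertex on the knot is a spherical metric on $\mathbb{S}^2$ with exactly two cone points, of angle $\alpha<2\pi$. Such a metric is a suspension \cite[\S2]{MaMont}. We have therefore constructed a Euclidean cone structure on $(\mathbb{S}^3,\K_N)$, which for $a=1$ we call $\C_w$. By \eqref{vertices} its singular length is
\begin{equation}\label{length}
\ell=2N(2+s)\,|b_0|=N(2+s)\sqrt{(2-s)(3+s)}.
\end{equation}

\medskip\noindent\textit{The volume.} The total volume $V(a,w)$ of $P$ and $Q$ is a real cubic form. We compute $\partial V/\partial a$ as the flux through the faces. The velocity of a vertex is its position at $(a,w)=(1,0)$, which we mark by $\circ$. The linear part $L$ of a gluing does not depend on $a$. So a pair of glued faces contributes the scalar product of the outward area vector of the first face with $v-L^{-1}v'$, where $v,v'$ are the velocities of any two corresponding vertices.

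In units of $\Delta/2$, the pair $A_0,A_0'$ contributes
$$[p_{-1}^\circ,\ q_0-p_{-1},\ p_1-q_{-1}]=\frac{4-2s-s^2}{2(1-s)}\,x_0(2x_{-1}+sx_0),$$
since $p_1-q_{-1}=x_0(-s,-s,2)$. For the pair $B_0,B_0'$ we have
$$q_0^\circ-S_0u_0^\circ=\frac{(2-s^2,\,2-s^2,\,-2)}{2(1-s)},$$
while $q_0-p_0=(x_1,0,x_0)$ and $q_{-1}-p_0=(x_1+sx_0,-x_{-1},0)$. This pair contributes the determinant of these three vectors, which is
$$\frac{(2-s^2)\,x_0(x_{-1}+x_1+sx_0)+2x_{-1}x_1}{2(1-s)}.$$
The pairs with index $k$ contribute the same expressions with all indices shifted by $k$. The mean over $k$ of $x_k(2x_{k-1}+sx_k)$, and also that of $x_k(x_{k-1}+x_{k+1}+sx_k)$, is $(2+s)a^2-2|w|^2$. The mean of $x_{k-1}x_{k+1}$ is $a^2+(s^2+2s-1)|w|^2$. Hence all these pairs together contribute
\begin{equation}\label{flux1}
N\Delta\left(\frac{7+s-3s^2-s^3}{1-s}\,a^2-(7+3s)\,|w|^2\right).
\end{equation}

For a cap we use the vertices $o_k,o'_k$. The vector $v-L^{-1}v'$ is vertical, points outwards, and has length $(3+s)\eta$. By \eqref{vertices2}, up to a constant that depends only on the parity of $k$, the horizontal component of $p_k$ is
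$$\frac{a\,\omega^k}{1-\overline\omega}-\frac{w\,(-\omega^2)^k}{1+s}.$$
So the horizontal projection of either cap has area
$$\frac N2\left(\frac{\sin(2\pi/N)}{1-s}\,a^2+\frac{\sin(4\pi/N)}{(1+s)^2}\,|w|^2\right),$$
and the two pairs of caps contribute
\begin{equation}\label{flux2}
N\Delta\left(\frac{1+s}{1-s}\,a^2+\frac{s^2+2s-1}{1+s}\,|w|^2\right).
\end{equation}
Adding \eqref{flux1} and \eqref{flux2}, we get
$$\frac{\partial V}{\partial a}=N\Delta\left(\frac{(2+s)(4-s-s^2)}{1-s}\,a^2-\frac{2(2+s)^2}{1+s}\,|w|^2\right).$$

Replacing $w$ by $-\omega w$ shifts the sequence $x_k$, and replaces $P$ and $Q$ by their images under $g^{-1}$. So the cubic form $V(0,w)$ is invariant under this rotation. As $N\geq4$, neither $-\omega$ nor $(-\omega)^3$ equals $1$, and hence $V(0,w)=0$. Integrating in $a$, we obtain
$$V(1,w)=\frac{N}{12}\,\bigl((2+s)(3+s)\bigr)^{3/2}\left(4-s-s^2-\frac{6(2+s)(1-s)}{1+s}\,|w|^2\right).$$
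Division by the cube of \eqref{length} gives \eqref{turk-volume}.
\end{proof}

As a check, formally putting $N=2$ and $s=-1$ in the constant term of \eqref{turk-volume} gives $\sqrt3/108$, the normalised volume of the figure--eight knot recorded in \cite{AKM}.

\section{A collection of counterexamples}\label{section:examples}

The first two examples below are not degenerations in general. The last two are degenerations, and show that linear independence and one--sidedness cannot be omitted from Theorem~\ref{thm:main}.

For these two we use repeated doubling, cf.\ \cite{Izmestiev}. Given a polyhedron $\Pi$ whose faces have colours $1,2,3$, take eight copies of it indexed by $(\ZZ/2)^3$. Whenever two indices differ exactly in the $k$th place, glue the two copies along the faces of colour $k$. Call the result $D(\Pi)$. The cone angle along an edge is four times its dihedral angle if the adjacent faces have different colours, and twice its dihedral angle otherwise.

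\subsection{Knots $8_{18}$ and $10_{123}$}

For $\K_4=8_{18}$, Theorem~\ref{thm:turk} gives the cone angle $2\arccos\frac{1-\sqrt2}{2}\approx1.133\,\pi$ and
$$\vol\C_w=\frac{2+\sqrt2-6|w|^2}{192\,(1+2\sqrt2)^{3/2}}.$$
For $\K_5=10_{123}$ the cone angle is $6\pi/5$ and
$$\vol\C_w=\frac{1-(\sqrt5-1)|w|^2}{100}\left(\frac{2}{5+\sqrt5}\right)^{3/2}.$$
These structures are not almost products, since their linear holonomy contains rotations through $\alpha\ne\pi$ about different axes. So the rigidity and regeneration theorems of \cite{Porti-Weiss} do not extend to the cone angle $2\arccos\frac{1-\sqrt2}{2}$. We do not know whether there are such examples on hyperbolic knots with cone angles arbitrarily close to $\pi$.

\subsection{Fibonacci manifolds: every positive number occurs}

Let $\Gamma_0$ be the group generated by $(x,y,z)\mapsto(x+\frac12,\frac12-y,-z)$ and its conjugates under cyclic permutations of the coordinates. Adjoining these permutations gives the space group $P2_13$, whose quotient is $\mathbb{S}^3$ with cone angle $2\pi/3$ along the figure--eight knot \cite{Dunbar}. Its threefold cyclic branched cover is the Hantzsche--Wendt manifold $\RR^3/\Gamma_0$, of volume $1/4$. There the knot lifts to the image of the line $x=y=z$, which has period $(1,1,1)$.

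The linear parts of $\Gamma_0$ are diagonal, so the metric $\dd x^2+\dd y^2+h^2\dd z^2$ descends to $\RR^3/\Gamma_0$ for every $h>0$. Lift it to the $3m$--fold cyclic branched cover of the figure--eight knot, where $m\ge2$. The singular set is a hyperbolic knot, since its complement finitely covers that of the figure--eight. The cone angle is $2\pi m$, and
$$\vol=\frac{mh}{4\,(2+h^2)^{3/2}}.$$
As $h$ varies, this takes all values in $(0,\,m\sqrt3/36]$. Thus \textit{every positive real number is the normalised volume of a Euclidean cone--manifold whose singular set is a hyperbolic knot}.

\subsection{A rhombic prism: linearly dependent lengths}

Fix $\vartheta\in(0,\pi)$. In the space of curvature $\kappa$, with $|\kappa|$ small, take a unit segment $I$. Take two more unit segments $J_+$ and $J_-$, perpendicular to $I$, with midpoints at its two ends, and turned through the angle $\vartheta$ relative to each other. The four planes perpendicular to $J_\pm$ at their ends will be the \textit{walls}. Through $J_+$ draw two planes, each perpendicular to one of the walls belonging to $J_-$, and do the same with the signs exchanged. These four planes will be the \textit{lids}.

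For $\kappa=0$ we obtain a right prism of volume $1/\sin\vartheta$ over a rhombus, with its bases bisected by $J_\pm$. Its twelve vertices are the ends of $J_\pm$ and eight transverse intersections of two walls with a lid. They depend analytically on $\kappa$, and so define a polyhedron $\Pi_\kappa$ with the same eight faces for all small $|\kappa|$. By construction, each wall is perpendicular to every lid adjacent to it. The six other edges are $J_\pm$ and the four edges between walls. They are pairwise disjoint, and each is perpendicular to the faces at its ends.

Give the walls colour $1$, and give the two lids through each of $J_\pm$ the colours $2$ and $3$. Then $D(\Pi_\kappa)$ is a closed orientable cone--manifold whose singular set is a link. Its cone angles are analytic in $\kappa$, so $D(\Pi_0)$ is a one--sided degeneration of hyperbolic structures. It has cone angles $2\vartheta$, $2\pi-2\vartheta$ and $4\pi$. Its singular lengths are integers independent of $\vartheta$, whereas
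$$V=\frac{8}{\sin\vartheta}.$$
Thus Theorem~\ref{thm:main}(c) is false without linear independence, even for links.

\subsection{A square chimney: degenerations that are not one--sided}

Take the four vertical lines through the corners of a horizontal unit square, in cyclic order. Mark on them the points at heights $0,4,9,17$ and the points at heights $H,H+1,H+3,H+6$, where $H>17$. The convex hull $\Pi$ of these eight points has four vertical walls and four triangular faces. Give the walls colours $1$ and $2$ alternately, and the triangles colour $3$. Then $D(\Pi)$ is a $3$--torus, and it is non--singular along the vertical edges.

Let $\Sigma_1,\dots,\Sigma_{10}$ be the preimages of the other edges of $\Pi$. These edges have squared lengths
$$17,\ 26,\ 65,\ 290,\ 83,\qquad 2,\ 5,\ 10,\ 37,\ 27.$$
The square--free parts of these integers are distinct, so $\ell_1,\dots,\ell_{10}$ are linearly independent over $\QQ$. The numbers $\ell_i$ and $\cos\alpha_i$ are algebraic and do not depend on $H$, while $V-8H$ is a rational constant.

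Send the eight points to the upper half--space model of $\mathbb{H}^3$ by $y\mapsto(0,0,1)+\epsilon y$, and let $\Pi^\epsilon$ be their hyperbolic convex hull. Vertical planes are totally geodesic and the model is conformal. So for small $\epsilon>0$ the polyhedron $\Pi^\epsilon$ has the same faces as $\Pi$, and its adjacent walls are still perpendicular. Hence $D(\Pi^\epsilon)$ is a hyperbolic cone structure on the same pair, and after rescaling by $1/\epsilon$ it converges to $D(\Pi)$.

For transcendental $H$ we obtain a degeneration for which the conclusions of both (b) and (c) in Theorem~\ref{thm:main} fail. The singular set here has vertices. We do not know whether one--sidedness can be omitted when $\Sigma$ is a link and $n\geq2$.

\end{document}
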